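\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{mathrsfs}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\one}{\mathbf{1}}

\title{Hodge Spaces of Real Toric Varieties via the Euler Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hower's theorem on the $\Z_2$ Hodge spaces $H_{pq}(\Sigma)$ of the normal fan $\Sigma$ of a reflexive polytope $\Delta$. In the range covered by the theorem, one short exact sequence gives $H_{pq}(\Sigma)\cong H_{p-1,q-1}(\Sigma)$, so these spaces are homology groups of $\Delta$ itself. The proof applies to any lattice polytope whose faces of the relevant dimension are simplices of odd normalized volume. When the facets are such simplices, we also find the remaining Hodge spaces and show that the toric variety $X_\Sigma$ is maximal.
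\end{abstract}

\maketitle

\section{Introduction}
In this paper, we simplify the proof of a theorem of Hower [How] about the $\Z_2$ Hodge spaces $H_{pq}(\Sigma)$ of a fan $\Sigma$. These spaces are mod $2$ relatives of the ones studied by Brion [Bri]. By work of Bihan, Franz, McCrory and van Hamel [Bih], they bound the $\Z_2$ Betti numbers of the real and the complex points of the toric variety $X_\Sigma$.

Section \ref{hodgesec} recalls the cosheaf $\sE$ for which $H_{pq}(\Sigma)=H_p(\wedge^q\sE)$. Sections \ref{prelimsec} and \ref{mainsec} contain the proof of the following statement.

\begin{theorem}[Hower]
Suppose $\Delta$ is a $d$ dimensional reflexive polytope with normal fan $\Sigma$, and $1\leq e\leq d$. Assume that every $e$ dimensional cone of the face fan of $\Delta$ is $\Z_2$ regular. Then
\begin{enumerate}
\item $H_{pq}(\Sigma)=0$ whenever $q<p<e-1$,
\item $H_{qq}(\Sigma)\cong\Z_2$ whenever $0\leq q<e-1$.
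\end{enumerate}
\end{theorem}

The argument runs as follows. Let $\sV$ assign to a face of dimension less than $e$ the space of $\Z_2$ valued functions on its vertices. Then $\sE$ is $\sV$ modulo the constants, which gives exact sequences
\begin{equation}\label{euler}
0\longrightarrow \wedge^{q-1}\sE\longrightarrow\wedge^q\sV\longrightarrow\wedge^q\sE\longrightarrow 0\qquad(q\geq1).
\end{equation}
The middle term has no homology below degree $e-1$, because polytopes are contractible. Hence $H_{pq}(\Sigma)\cong H_{p-q,0}(\Sigma)=H_{p-q}(\Delta)$ for $q\leq p<e-1$, and this is both parts of the theorem. Reflexivity is used only to see that the faces in question are simplices of odd normalized volume.

In [How] the two parts have separate proofs. Part (1) uses a correspondence with sheaves on the face fan, a vanishing result of Brion, and a Koszul resolution of $\wedge^q\sE$. Part (2) uses torus invariant Chow groups and $T$-homeomorphisms with real projective spaces. We need none of these. We do keep two ideas from that paper, and we prove both below. For reflexive $\Delta$, the cosheaf $\sV$ agrees with Hower's $\widehat{\mathscr{G}}$, and the case $q=1$ of (\ref{euler}) is her sequence in [How \S4.2]. The splitting of $\wedge^q\sV$ by sets of vertices comes from [Bri \S1.2] and [How \S4.3]. The passage from $q=1$ to general $q$ is the classical one for the Euler sequence of projective space; compare also the treatment of Lefschetz morphisms in [Kim2]. The simplification comes from using (\ref{euler}) in place of the Koszul resolution, since (\ref{euler}) compares consecutive rows of Hodge spaces directly, diagonal entries included. In characteristic zero, Kim and Venkatesh [Kim1 \S1.3] have computed the corresponding numbers for the fan over a simple polytope.

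In Section \ref{collsec} we take $e=d$ and recover the other main conclusions of [How], again without reflexivity: all the Hodge spaces are determined, and $X_\Sigma$ is maximal. There an ordering of the vertices replaces the bipyramid argument of [How \S5]. Section \ref{exsec} works out two examples.

We fix the following notation. The lattices $M\cong\Z^d$ and $N$ are dual to each other, $\Delta\subset M\otimes\R$ is a lattice polytope of dimension $d\geq1$, and $\Sigma$ is its normal fan. Faces are nonempty unless we say otherwise, and $\Delta$ counts as a face of itself. Vector spaces, homology groups and Betti numbers are taken over $\Z_2=\Z/2\Z$.

\section{The $\Z_2$ Hodge spaces}\label{hodgesec}
\subsection{Cosheaves on a polytope}
The cones of $\Sigma$ of codimension $p$ correspond to the $p$ dimensional faces of $\Delta$, and we index everything by faces. A \emph{cosheaf} $\sA$ consists of a vector space $A_F$ for each face $F$ and of restriction maps $A_F\to A_G$ for $G\subset F$, compatible with composition and identities. Its homology $H_*(\sA)$ is that of the complex
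$$C_p(\sA)=\bigoplus_{\dim F=p}A_F,$$
whose differential sends $a\in A_F$ to the sum of its restrictions to the facets of $F$. A short exact sequence of cosheaves gives a short exact sequence of these complexes.

The same definitions make sense on the skeleton $\Delta_{<e}$ formed by the faces of dimension less than $e$. Restricting a cosheaf to $\Delta_{<e}$ leaves $H_p$ unchanged for $p<e-1$.

\subsection{The cosheaf $\sE$}
Let $\sigma\in\Sigma$ be the cone dual to $F$, and let $M_F=\sigma^\perp\cap M$ be the lattice of vectors parallel to $F$. Put
$$E_F=\bigl(N/(N\cap\mathrm{span}\,\sigma)\bigr)\otimes\Z_2=\mathrm{Hom}(M_F,\Z_2).$$
Restriction of homomorphisms makes these spaces into a cosheaf $\sE$, and by definition $H_{pq}(\Sigma)=H_p(\wedge^q\sE)$. The complex $C_*(\wedge^0\sE)$ is the cellular chain complex of $\Delta$, so
\begin{equation}\label{rowzero}
H_{p0}(\Sigma)=H_p(\Delta).
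\end{equation}

\section{Preliminary results}\label{prelimsec}
\subsection{Odd simplices}
\begin{definition}
A lattice simplex with vertices $v_0,\dots,v_p$ is \emph{odd} if its vertices are affinely independent mod $2$, that is, if $v_1-v_0,\dots,v_p-v_0$ are linearly independent in $M/2M$.
\end{definition}
This amounts to having odd normalized volume. Every face of an odd simplex is odd.

Recall that $\Delta$ is \emph{reflexive} if it has $0$ in its interior and each facet lies in a hyperplane $\langle\,\cdot\,,n\rangle=-1$ with $n\in N$. Its \emph{face fan} consists of the cones over its proper faces, together with $\{0\}$. Such a cone $\tau$ is \emph{$\Z_2$ regular} if the list of primitive generators of its rays reduces to a basis of $(M\cap\mathrm{span}\,\tau)\otimes\Z_2\subset M/2M$.

\begin{lemma}\label{oddlemma}
If $\Delta$ is reflexive and the cone over a proper face $F$ is $\Z_2$ regular, then $F$ is an odd simplex.
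\end{lemma}
Indeed, the vertices of $F$ satisfy an equation $\langle v,n\rangle=-1$ with $n\in N$, so they are the primitive generators of the cone. Thus there are $\dim F+1$ of them and they are linearly independent mod $2$, which gives Lemma \ref{oddlemma}.

For the rest of Section \ref{prelimsec} we assume that $1\leq e\leq d$ and that the faces of $\Delta$ of dimension $e-1$ are odd simplices. Every face in $\Delta_{<e}$ lies in one of these, and so is an odd simplex too.

\subsection{The Euler sequence}\label{eulersec}
For $F\in\Delta_{<e}$, let $V_F$ be the space of functions from the vertices of $F$ to $\Z_2$, and let $\one\in V_F$ be the constant function $1$. Restriction of functions defines a cosheaf $\sV$ on $\Delta_{<e}$.

\begin{lemma}\label{eulerlemma}
For each $q\geq1$ there is an exact sequence (\ref{euler}) of cosheaves on $\Delta_{<e}$.
\end{lemma}
To prove this, let $F$ have vertices $v_0,\dots,v_p$. Since $F$ is odd, the vectors $v_1-v_0,\dots,v_p-v_0$ form a basis of $M_F/2M_F$. So each $\varphi\in V_F$ determines a unique $\pi(\varphi)\in E_F$ with
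$$\pi(\varphi)(v-w)=\varphi(v)-\varphi(w)\quad\mbox{for all vertices } v,w \mbox{ of } F.$$
The map $\pi:V_F\to E_F$ is onto, its kernel is spanned by $\one$, and it commutes with restriction. The second map of (\ref{euler}) is $\wedge^q\pi$. The first sends $\omega$ to $\one\wedge\widetilde\omega$, where $\widetilde\omega\in\wedge^{q-1}V_F$ is any lift of $\omega$.

Take a basis of $V_F$ containing $\one$. Then $\pi$ kills the exterior monomials that contain $\one$, and takes the others to a basis of $\wedge^*E_F$. It follows that the first map is independent of the lift, and that it is an isomorphism onto the kernel of the second. It commutes with restriction because $\one$ restricts to $\one$. This proves Lemma \ref{eulerlemma}.

\subsection{Vanishing of the groups $H_p(\wedge^q\sV)$}
\begin{lemma}\label{vanlemma}
If $q\geq1$ and $p<e-1$ then $H_p(\wedge^q\sV)=0$.
\end{lemma}
For a $(q-1)$ dimensional face $S$ of $F\in\Delta_{<e}$, let $\delta_S\in\wedge^qV_F$ be the wedge product of the indicator functions of the $q$ vertices of $S$. As $F$ is a simplex, the $\delta_S$ form a basis of $\wedge^qV_F$. Restriction to a face $G$ takes $\delta_S$ to $\delta_S$ if $S\subset G$, and to $0$ otherwise. Hence $C_*(\wedge^q\sV)$ is a direct sum of complexes, one for each $(q-1)$ dimensional face $S\in\Delta_{<e}$. The summand for $S$ has one generator for each $F\in\Delta_{<e}$ containing $S$, and the boundary of $F$ is the sum of its facets that contain $S$.

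The faces of $\Delta$ containing $S$ form the face lattice of a polytope $\Delta/S$ of dimension $d-q\geq0$, with $S$ as the empty face. (This polytope is an iterated vertex figure; see [Zie, Theorem 2.7].) The summand for $S$ is therefore the augmented cellular chain complex of $\Delta/S$, shifted up by $q$ and cut off above degree $e-1$. Since $\Delta/S$ is contractible, the summand is exact in degrees less than $e-1$, and Lemma \ref{vanlemma} is proved.

\section{$\Z_2$ Hodge spaces for polytopes with odd faces}\label{mainsec}
\begin{theorem}
Let $\Delta$ be a $d$ dimensional lattice polytope with normal fan $\Sigma$, and let $1\leq e\leq d$. If the faces of $\Delta$ of dimension $e-1$ are odd simplices, then for $0\leq q\leq p<e-1$ we have
$$H_{pq}(\Sigma)\cong H_{p-q}(\Delta)=\begin{cases}\Z_2&\mbox{if } p=q,\\ 0&\mbox{if } p>q.\end{cases}$$
\end{theorem}
To prove the theorem we may work on $\Delta_{<e}$. For $q\geq1$, Lemma \ref{eulerlemma} gives the exact sequence
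$$H_p(\wedge^q\sV)\longrightarrow H_p(\wedge^q\sE)\longrightarrow H_{p-1}(\wedge^{q-1}\sE)\longrightarrow H_{p-1}(\wedge^q\sV).$$
Both outer terms vanish by Lemma \ref{vanlemma}. Using this $q$ times and then (\ref{rowzero}), we obtain
$$H_{pq}(\Sigma)\cong H_{p-1,q-1}(\Sigma)\cong\cdots\cong H_{p-q,0}(\Sigma)=H_{p-q}(\Delta),$$
as claimed.

The $e$ dimensional cones of a face fan are the cones over the faces of dimension $e-1$. So by Lemma \ref{oddlemma}, Hower's theorem is a special case, and its proof is complete.

\begin{remark}
The proof also gives the generators found in [How \S4.5]. For a face $F$ of dimension $q<e-1$, the nonzero element $\omega_F\in\wedge^qE_F$ is a cycle. If $G$ is a facet of $F$, then $\delta_G\in\wedge^qV_F$ lifts $\omega_F$, and its boundary $\delta_G\in\wedge^qV_G$ is the image of $\omega_G$. So the isomorphisms above carry $[\omega_F]$ to $[\omega_G]$, and in the end to the class of a vertex. Thus any one face of dimension $q$ generates $H_{qq}(\Sigma)$.
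\end{remark}

\section{Maximality and collapsing of the spectral sequences}\label{collsec}
Write $h_{pq}=\dim H_{pq}(\Sigma)$, and let $f_p$ be the number of $p$ dimensional faces of $\Delta$. Let $\Z_2[\sE]$ be the cosheaf of group algebras $\Z_2[E_F]$. The basis element of $\Z_2[E_F]$ belonging to $t\in E_F$ is written $[t]$, so $[0]=1$. We use three standard facts, which hold for every $\Delta$.
\begin{itemize}
\item The homology of $X_\Sigma(\R)$ is $H_*(\Z_2[\sE])$ [Bih \S7].
\item There is a spectral sequence $E^2_{p,q}=H_{pq}(\Sigma)\Longrightarrow H_{p+q}(X_\Sigma(\C))$ [Bih \S\S5--6].
\item The total Betti number of $X_\Sigma(\R)$ is at most that of $X_\Sigma(\C)$. This is the Smith--Thom inequality [Bih \S1], and $X_\Sigma$ is called \emph{maximal} when it is an equality.
\end{itemize}
The last two facts give
\begin{equation}\label{smith}
\sum_p b_p(X_\Sigma(\R))\;\leq\;\sum_k b_k(X_\Sigma(\C))\;\leq\;\sum_{p,q}h_{pq}.
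\end{equation}

We therefore compare $\Z_2[\sE]$ with $\wedge^*\sE=\bigoplus_q\wedge^q\sE$. As observed in [Bih \S6], a basis of $E_F$ identifies the two stalks at $F$, but the identification depends on the basis. On odd simplices the bases can be chosen coherently.

\begin{lemma}\label{splitlemma}
If $\Delta_{<e}$ consists of odd simplices, then $\wedge^*\sE\cong\Z_2[\sE]$ as cosheaves on $\Delta_{<e}$.
\end{lemma}
To see this, number the vertices of $\Delta$ as $u_1,\dots,u_m$. For $F\in\Delta_{<e}$ and $1\leq j\leq m$, consider the step function in $V_F$ whose value at $u_i$ is $1$ exactly when $i\geq j$. Let $t_j\in E_F$ be its image under the map $\pi$ of Section \ref{eulersec}. Restriction takes $t_j$ to $t_j$. The distinct nonconstant step functions, together with $\one$, form a basis of $V_F$. Hence the distinct nonzero $t_j$ form a basis $a_1,\dots,a_p$ of $E_F$.

Now $\wedge^*E_F$ and $\Z_2[E_F]$ are both the algebra $\Z_2[y_1,\dots,y_p]/(y_1^2,\dots,y_p^2)$, with $y_i=a_i$ in the first case and $y_i=1+[a_i]$ in the second. The resulting isomorphism sends $t_j$ to $1+[t_j]$ for every $j$, including those with $t_j=0$. The restriction maps are algebra homomorphisms and the $t_j$ generate $\wedge^*E_F$, so these isomorphisms commute with restriction. This gives Lemma \ref{splitlemma}.

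The next lemma holds for every $\Delta$. It appears in [How \S3.4], and a version of it in [Sin]; we include a proof. Let $s$ be the dimension of the subspace $W\subset E_\Delta=N/2N$ spanned by the primitive normal vectors of the facets.

\begin{lemma}\label{toplemma}
We have $b_d(X_\Sigma(\R))=2^{d-s}$ and $h_{dq}=\binom{d-s}{q-s}$, which is $0$ for $q<s$.
\end{lemma}
For a facet $F$ we have $E_F=E_\Delta/\langle r_F\rangle$, where $r_F\neq0$ is the class of its primitive normal vector. The homology in degree $d$ consists of the elements that restrict to zero on every facet. In $\Z_2[E_\Delta]$ these are the elements invariant under translation by every $r_F$. Their coefficients are constant on the $2^{d-s}$ cosets of $W$ and otherwise arbitrary.

In $\wedge^qE_\Delta$ they are the elements divisible by every $r_F$. Choose a basis $r_1,\dots,r_s$ of $W$ among the $r_F$ and extend it to a basis of $E_\Delta$. Expanding in monomials shows that an element divisible by each $r_i$ is a multiple of $r_1\wedge\cdots\wedge r_s$. Conversely, this product is divisible by every nonzero vector of $W$. Its multiples of degree $q$ form a space of dimension $\binom{d-s}{q-s}$, which proves Lemma \ref{toplemma}.

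\begin{proposition}
If the facets of $\Delta$ are odd simplices, then $b_p(X_\Sigma(\R))=\sum_qh_{pq}$ for all $p$.
\end{proposition}
For $p\leq d-2$ this follows from Lemma \ref{splitlemma} with $e=d$, and for $p=d$ from Lemma \ref{toplemma}. The complexes $C_*(\Z_2[\sE])$ and $C_*(\wedge^*\sE)$ both have dimension $2^pf_p$ in degree $p$. Their Euler characteristics are therefore equal, which settles the one remaining case $p=d-1$.

The two ends of (\ref{smith}) now agree, and we have the following.

\begin{corollary}
If the facets of $\Delta$ are odd simplices, then $X_\Sigma$ is maximal. In particular this holds when $\Delta$ is reflexive and all cones of its face fan are $\Z_2$ regular.
\end{corollary}

Equality in (\ref{smith}) also shows that the spectral sequence $E^r$ collapses at $E^2$, and that the spectral sequence $\overline{E}^1_{p,q}=H_{pq}(\Sigma)\Longrightarrow H_p(X_\Sigma(\R))$ of [Bih \S7] and [How \S2.3] collapses at $\overline{E}^1$.

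\begin{remark}
When the facets are odd simplices, Section \ref{mainsec} and Lemma \ref{toplemma} give $h_{pq}$ for all $p\neq d-1$. Since $\dim C_p(\wedge^q\sE)=\binom pqf_p$, the Euler characteristic of this complex gives the missing column:
\begin{equation}\label{column}
h_{d-1,q}=\binom{d-s}{q-s}+(-1)^{d-1}\Bigl(\,\sum_{p=q}^d(-1)^p\binom pqf_p-\varepsilon_q\Bigr),
\end{equation}
where $\varepsilon_q=(-1)^q$ for $q\leq d-2$ and $\varepsilon_q=0$ otherwise.
\end{remark}

\section{Examples}\label{exsec}
Both examples below can be computed by hand.

\begin{example}
A tetrahedron that is not reflexive.
\end{example}
Let $\Delta$ have vertices $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ and $(1,1,2)$. It has no interior lattice point, so no translate of it is reflexive. Its vertices are distinct mod $2$, so its facets are odd and we may take $e=3$. The primitive facet normals are $(0,0,1)$, $(0,2,-1)$, $(2,0,-1)$ and $(-2,-2,1)$, so $s=1$. The numbers $h_{pq}$ are as follows.
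$$q\;\;\begin{matrix} &&&1\\ &&3&2\\ &1&1&1\\ 1&0&0&0\\ &p&&\end{matrix}$$
The Betti numbers are $(1,1,4,4)$ for $X_\Sigma(\R)$ and $(1,0,1,1,4,2,1)$ for $X_\Sigma(\C)$. The column $p=2$ shows that the bound $p<e-1$ in Section \ref{mainsec} is sharp, both on and off the diagonal.

\begin{example}
The seven dimensional polytope of [How \S6].
\end{example}
Here the vertices are $-e_1,\dots,-e_7$, $e_1+e_2+e_3+e_4$ and $e_5+e_6+e_7$, where $e_1,\dots,e_7$ is the standard basis. The face fan is the smooth fan of $\mathbb{P}^4\times\mathbb{P}^3$, and
$$(f_0,\dots,f_7)=(9,36,84,125,120,70,20,1).$$
The facet normals mod $2$ span the vectors whose last three coordinates are equal, so $s=5$. Lemma \ref{toplemma} gives $(h_{75},h_{76},h_{77})=(1,2,1)$, and (\ref{column}) gives
$$(h_{60},\dots,h_{66})=(0,1,7,21,34,31,15).$$
These values match the machine computation reported in [How].

\end{document}
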